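# Macdonald's formula and Appell biorthogonality on complex space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler and Voit proved that the Appell systems of a real reflection group are biorthogonal for Dunkl's Gaussian on $\mathbb R^N$, a statement equivalent to the Macdonald–Dunkl formula. We show that this is a boundary case of a family of biorthogonality relations on $\mathbb C^N$. The main step is the construction, for every finite complex reflection group, of a positive definite matrix weight on $\mathbb C^N$ that represents the Dunkl pairing. In particular, the Dunkl–Fock space is a weighted $L^2$ space of entire functions in every rank. We also show that the contravariant form of any standard module of a rational Cherednik algebra is given by a positive matrix measure whenever it is positive semidefinite.

## 1. Setting and known results

Let $V=\mathbb C^N$, with $\langle x,y\rangle=\sum x_j\bar y_j$ and Lebesgue measure $dx$. Let $W\neq\{1\}$ be a finite unitary group generated by complex reflections. We call $W$ *real* if $W\subset O(N)$.

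For a reflecting hyperplane $H$, let $W_H$ be its pointwise stabiliser, which is cyclic of order $e_H$. Let $\alpha_H$ be a linear form of norm $\sqrt2$ with kernel $H$. Put $V_{\rm reg}=V\setminus\bigcup H$.

A *multiplicity* is a family of complex numbers $k=(k_{H,j})_{0\le j<e_H}$, invariant under $W$, with $k_{H,0}=0$. Set
$$k_H=\sum_jk_{H,j},\qquad \gamma=\sum_Hk_H,\qquad w_k=\prod_H|\alpha_H|^{2k_H},\qquad c_H(\sigma)=\sum_jk_{H,j}\det(\sigma)^{-j}.$$
The Dunkl operators
$$T_\xi p(x)=\partial_\xi p(x)+\sum_H\frac{\alpha_H(\xi)}{\alpha_H(x)}\sum_{\sigma\in W_H}c_H(\sigma)\,p(\sigma x)$$
commute and have degree $-1$ on $\mathcal P=\mathbb C[x_1,\dots,x_N]$; see [DO]. Here $\partial_\xi=\sum\xi_j\,\partial/\partial x_j$ is the holomorphic derivative. We write $T_j$ for the coordinate directions. The Dunkl pairing is
$$(p,q)_k=(\bar q(T)p)(0),$$
where $\bar q$ has the conjugated coefficients. When the pairing is nondegenerate, define $m_\nu\in\mathcal P$ by $(m_\nu,x^\rho)_k=\nu!\,\delta_{\nu\rho}$.

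For real $W$, put $\Delta=\sum T_j^2$. The Appell systems of [RV, Proposition 4.6] are
$$R_\nu(t,\cdot)=e^{-t\Delta}m_\nu,\qquad S_\nu(t,\cdot)=(2t)^{-|\nu|}e^{-t\Delta}x^\nu .$$
Let $k\ge0$ and $t>0$, and let $P_t$ be the probability measure on $\mathbb R^N$ with density proportional to $w_k(u)e^{-|u|^2/4t}$. The main theorem of Rösler and Voit [RV, Theorem 4.5] is
$$\int_{\mathbb R^N}R_\nu(t,u)S_\rho(t,u)\,dP_t(u)=\nu!\,\delta_{\nu\rho}.\tag{1}$$
It is equivalent to Dunkl's generalisation [Du] of Macdonald's formula.

The strongest related results I know are the following.

* **On real space.** Etingof [Et] treated arbitrary multiplicities by means of distributions. Shelley-Abrahamson [SA] constructed matrix-valued distributions for all standard modules. Both results require $W$ to be real.
* **The Fock space.** For real $W$ and $k\geq 0$, Soltani [Sol] and Ben Saïd–Ørsted [BØ] completed $\mathcal P$ to a Hilbert space of entire functions. It is defined by its reproducing kernel, and Sontz [So1, §2] notes that one does not necessarily have a measure.
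* **Rank one.** Weights on complex space are known in rank one, and hence for products of rank one groups [Ch, SS, Qu]. Orthogonality of Hermite and Laguerre polynomials in the complex plane is also known [EM, Os, Ak].
* **Random matrices.** Xiao, Chen and Ryu [XCR] identified the eigenvalue densities of three non-Hermitian Gaussian ensembles with Calogero scattering states. These densities concern symmetric functions, for $W=S_N$ and $k=\frac12,1,2$. The authors suggest that there should be an ensemble for general $k$.

To my knowledge, no weight on $\mathbb C^N$ representing $(\cdot,\cdot)_k$ was known for general $k$ for any irreducible group of rank at least two.

## 2. New results

Give $\mathbb CW$ the Hilbert norm in which $W$ is an orthonormal basis, and the antilinear involution with $g^*=g^{-1}$. Define
$$b_H=\sum_{\sigma\in W_H}c_H(\sigma)\det(\sigma)\,\sigma^{-1}=\sum_je_Hk_{H,j}\,\varepsilon_{H,j},\qquad b=\sum_Hb_H,$$
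where $\varepsilon_{H,j}=e_H^{-1}\sum_{\sigma\in W_H}\det(\sigma)^{1-j}\sigma^{-1}$.

For fixed $H$, the $\varepsilon_{H,j}$ are orthogonal self-adjoint idempotents with sum $1$. Thus left and right multiplication by $b_H$ are normal operators with eigenvalues $e_Hk_{H,j}$. The coefficient of $1$ in $b_H$ is $k_H$, and $b$ is central.

Let $D(x)$ be the diagonal operator $g\mapsto\langle x,gx\rangle g$ on $\mathbb CW$. Our weight $\kappa=\sum_g\kappa_g\,g:V_{\rm reg}\to\mathbb CW$ is defined by a linear ordinary differential equation on each ray. The function $K(r)=\kappa(\sqrt r\,x)$ is required to satisfy
$$rK'(r)=(b-rD(x))K(r),\qquad \lim_{r\to\infty}e^{r|x|^2}r^{-\gamma}K(r)=w_k(x)\cdot1.\tag{2}$$

Put $n_H(k)=\min_j e_H\operatorname{Re}k_{H,j}\le0$. Let $\Omega$ be the set of multiplicities such that
$$\sum_{H\supset X}n_H(k)>-\operatorname{codim}_{\mathbb C}X$$
for every intersection $X\ne V$ of reflecting hyperplanes. This set is open and convex, and it contains every $k$ with $\operatorname{Re}k\ge0$.

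**Theorem 1.** *Let $W$ be any finite complex reflection group. Equation (2) defines a unique function $\kappa$, real analytic in $x\in V_{\rm reg}$ and entire in $k$.*

*(a) Locally uniformly in $k$,*
$$\|\kappa(x)\|\le Ce^{-|x|^2}\prod_H|\alpha_H(x)|^{2n_H}\,(1+|\alpha_H(x)|)^{2\operatorname{Re}k_H-2n_H}.$$

*(b) For real $k$, the matrix $(\kappa_{g^{-1}g'}(x))_{g,g'\in W}$ is positive definite at every $x\in V_{\rm reg}$.*

*(c) Let $k\in\Omega$ and $Z_k=\sum_g\int_V\kappa_g\,dx$. For all $p,q\in\mathcal P$,*
$$\sum_{g\in W}\int_Vp(x)\,\overline{q(gx)}\,\kappa_g(x)\,dx=Z_k\,(p,q)_k .\tag{3}$$

*(d) If $k\in\Omega$ is real, then $Z_k>0$ and the pairing is positive definite. For every entire function $F$ with homogeneous parts $F_n$,*
$$\sum_n(F_n,F_n)_k=\frac1{Z_k|W|}\int_V\sum_{g,g'}\kappa_{g^{-1}g'}(x)F(gx)\overline{F(g'x)}\,dx\ \in[0,\infty].\tag{4}$$

Formula (3) makes $(m_\nu)$ and $(x^\nu)$ biorthogonal for every complex reflection group, although in general there is no Laplacian and no real form. By (4), the Fock space of [Sol, BØ] consists exactly of the entire functions that are square integrable for our weight.

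Now let $W$ be real and let $k\in\Omega$ be real. For $t\in\mathbb C$ and $s>2|t|$, put
$$\tau=2\bar t/s,\qquad a=s(1-|\tau|^2).$$
Define a complex measure $\mu_{s,t}$ on $\{(x,y)\in V^2:y\in Wx\}$ by
$$\int F\,d\mu_{s,t}=\frac{(1-|\tau|^2)^{\gamma+N/2}}{Z_k}\sum_g\int_VF(\sqrt a\,z,\sqrt a\,gz)\,e^{\operatorname{Re}(\tau\sum z_j^2)}\kappa_g(z)\,dz .$$
As in (4), the form $\int p(x)\overline{q(y)}\,d\mu_{s,t}$ is integration against a positive definite matrix weight.

**Theorem 2.** *(a) If $p,q\in\mathcal P$ and $p$ is homogeneous of degree $n$, then*
$$\int(e^{-t\Delta}p)(x)\,\overline{(e^{-t\Delta}q)(y)}\,d\mu_{s,t}=s^n(p,q)_k.$$
*In particular, for every complex $t\neq0$ and every $s>2|t|$,*
$$\int R_\nu(t,x)\,\overline{S_\rho(t,y)}\,d\mu_{s,t}=\Big(\frac{s}{2\bar t}\Big)^{|\nu|}\nu!\,\delta_{\nu\rho}.\tag{5}$$

*(b) Let $k\ge0$ and $t>0$. For every continuous $F$ of polynomial growth,*
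$$\lim_{s\downarrow2t}\int F\,d\mu_{s,t}=\int_{\mathbb R^N}F(u,u)\,dP_t(u).$$

*(c) The normalising constant is a Macdonald–Mehta integral:*
$$Z_k=(\pi/2)^{N/2}\int_{\mathbb R^N}w_k(u)e^{-|u|^2/2}\,du.$$

Thus (1) is the limit of (5) as $s\downarrow 2t$. Our proof does not use (1).

The last theorem decides exactly when a positive measure exists. Let $W$ again be any complex reflection group, let $k$ be real, and let $Y$ be an irreducible representation of $W$. The standard module $M(Y)=\mathcal P\otimes Y$ of the rational Cherednik algebra carries a contravariant Hermitian form, normalised to be positive on $Y$ [ES]. For trivial $Y$ it is $(\cdot,\cdot)_k$. By Chevalley's theorem, $M(Y)$ has a finite homogeneous basis $u_1,\dots,u_l$ over the invariant ring $\mathcal P^W$.

**Theorem 3.** *The contravariant form on $M(Y)$ is positive semidefinite if and only if there is a positive semidefinite matrix-valued measure $(\Pi_{ij})$ on $V$, with finite moments, such that*
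$$\Big(\sum_if_iu_i,\ \sum_j\tilde f_ju_j\Big)=\sum_{i,j}\int_Vf_i\,\overline{\tilde f_j}\;d\Pi_{ij}\qquad(f_i,\tilde f_j\in\mathcal P^W).$$

This includes degenerate forms, but it is only an existence theorem.

**Sources of the methods.** Deriving equations for a weight from adjointness goes back to Bargmann [Ba]; see also [So2, SA]. Lemma 4 below is of Levinson type, and a similar radial equation was used for the Dunkl kernel in [RJ]. The proof of Theorem 3 uses the jump expansion of a quantum Markov semigroup [Da]. It is modelled on the fact that the Husimi distribution is the large-gain limit of a quantum amplifier.

## 3. Construction and positivity of the weight

Put $B=b-\gamma$, acting on $\mathbb CW$ by multiplication, with operator norm $\|B\|$. The coefficient of $1$ in $B$ is zero. Let $\lambda=(\lambda_g)_{g\in W}$ satisfy $\lambda_1=0$ and $\operatorname{Re}\lambda_g>0$ for $g\ne1$. With $\Lambda=\operatorname{diag}(\lambda_g)$, consider
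$$\psi'(r)=(\Lambda+B/r)\,\psi(r),\qquad r>0.\tag{6}$$

**Lemma 4.** *Equation (6) has a unique solution $\psi(r;\lambda)$ tending to $1$ as $r\to\infty$. It is holomorphic in $(\lambda,k)$, and the convergence is locally uniform. Every solution of polynomial growth at infinity is a constant multiple of $\psi$. For $k$ in a bounded set there is $R$ such that $\|\psi(1;\lambda)\|\le4$ whenever $\min_{g\neq1}\operatorname{Re}\lambda_g\ge R$.*

*Proof.* Rescaling $r$ rescales $\lambda$, so we may assume $\operatorname{Re}\lambda_g\ge1$ for $g\ne1$. Split $\mathbb CW=\mathbb C1\oplus1^\perp$ and write $\psi=(u,v)$. The block $B_{00}$ of $B$ vanishes.

Take $R\ge\max(1,16\|B\|^2)$. On continuous functions on $[R,\infty)$ use the norm $\max(\sup|u|,\ \sup r^{1/2}\|v\|)$, and define
$$\mathcal K(u,v)(r)=\Big(-\int_r^\infty B_{01}v(y)\frac{dy}y,\ -\int_r^\infty e^{-(y-r)\Lambda}(B_{10}u+B_{11}v)(y)\frac{dy}y\Big).$$
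If $(u,v)$ has norm at most one, the two components are bounded by $2\|B\|r^{-1/2}$ and $2\|B\|r^{-1}$. Hence $\|\mathcal K\|\le\frac12$.

The sum $\psi=\sum_{n\geq0}\mathcal K^n(1,0)$ solves (6), tends to $1$, and satisfies $\|\psi(r)\|\le4$ on $[R,\infty)$. Extend it to $r>0$ by (6). The estimates are uniform, which gives holomorphy and locally uniform convergence.

Now let $(u,v)$ be a solution that is $O(r^m)$. The nonzero solutions of $v'=\Lambda v$ grow exponentially. Hence $v$ equals the second component of $\mathcal K(u,v)$, and so $v=O(r^{m-1})$. If $m\ge1$, the equation $u'=B_{01}v/r$ then gives $(u,v)=O(r^{m-1/2})$.

Iterating, we reach $m=\frac12$, and then $v=O(r^{-1/2})$. So $u$ has a limit $u_\infty$, and $(u,v)=(u_\infty,0)+\mathcal K(u,v)$ holds in our Banach space. Therefore $(u,v)=u_\infty\psi$.

This proves uniqueness. Uniqueness gives $\psi(1;\lambda)=\psi(R;\lambda/R)$, which yields the last assertion. ∎

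For $x\in V$ put $\lambda_g(x)=|x|^2-\langle x,gx\rangle$. By Steinberg's theorem [St], the fixed space of any $g\ne1$ lies in a reflecting hyperplane. Hence, for some $c_0>0$,
$$\operatorname{Re}\lambda_g(x)=\tfrac12|x-gx|^2\ge c_0\min_H|\alpha_H(x)|^2\qquad(g\neq1).\tag{7}$$
The substitution $K(r)=e^{-r|x|^2}r^\gamma w_k(x)\psi(r)$ turns (2) into (6). The unique solution of (2) is therefore
$$\kappa(\sqrt r\,x)=e^{-r|x|^2}r^\gamma w_k(x)\,\psi(r;\lambda(x)).\tag{8}$$
This is consistent along rays because $\psi(r;\lambda)=\psi(1;r\lambda)$. It has the analyticity claimed in Theorem 1. By uniqueness and the centrality of $b$,
$$\kappa(e^{i\theta}x)=\kappa(x),\qquad\kappa(gx)=g\,\kappa(x)\,g^{-1}.\tag{9}$$

**Proof of Theorem 1(b).** An element $f$ of the $C^*$-algebra $\mathbb CW$ is positive exactly when the matrix $(f_{g^{-1}g'})$ is positive semidefinite.

Fix $x\in V_{\rm reg}$. For real $k$ the element $B$ is central and self-adjoint, and $\overline{\lambda_{g^{-1}}(x)}=\lambda_g(x)$. So $\psi^*$ also solves (6), and $\psi^*=\psi$ by uniqueness. Since $\psi\to1$, we have $\psi(r_0)\ge\frac12$ for some $r_0>1$.

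For $\epsilon>0$, the map $e^{-\epsilon\Lambda}$ multiplies the matrix $(f_{g^{-1}g'})$ entrywise by
$$\big(e^{-\epsilon|x|^2}e^{\epsilon\langle gx,g'x\rangle}\big)_{g,g'}.$$
By Schur's product theorem, this matrix is positive semidefinite and $e^{-\epsilon\Lambda}$ preserves positivity. The map also fixes $1$. Hence $f\ge c\geq0$ implies $e^{-\epsilon\Lambda}f\ge c$. Since $B$ is central and self-adjoint, $f\geq c$ also implies $e^{-\epsilon B}f\ge ce^{-\epsilon\|B\|}$.

The solution operator of (6) from $r_0$ down to $1$ is a limit of products of the maps $e^{-\epsilon\Lambda}e^{-\epsilon B/r_i}$, taken over partitions $(r_i)$ of $[1,r_0]$ with step $\epsilon\to0$. Therefore $\psi(1)\ge\frac12r_0^{-\|B\|}>0$. ∎

## 4. The differential system and the bound

**Lemma 5.** *On $V_{\rm reg}$,*
$$d\kappa=\sum_H\Big(\frac{d\alpha_H}{\alpha_H}\,b_H\kappa+\frac{d\bar\alpha_H}{\bar\alpha_H}\,\kappa\, b_H\Big)-(dD)\kappa.\tag{10}$$

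*Proof.* Fix $\xi\in V$. Let $\omega$ be left multiplication by $\sum_H\alpha_H(\xi)\alpha_H(x)^{-1}b_H$. Let $D_\xi=\partial_\xi D$, so that $D_\xi g=\langle\xi,gx\rangle g$. The holomorphic part of (10) says that
$$\eta:=\partial_\xi\kappa-\omega\kappa+D_\xi\kappa$$
vanishes.

For left multiplication by $\sigma\in W_H$ we have
$$[D_\xi,\sigma]g=\langle\sigma^{-1}\xi-\xi,gx\rangle\,\sigma g,\qquad[D,\sigma]g=\langle\sigma^{-1}x-x,gx\rangle\,\sigma g .$$
Since $\sigma^{-1}\xi-\xi=\frac{\alpha_H(\xi)}{\alpha_H(x)}(\sigma^{-1}x-x)$, it follows that
$$[D_\xi,b]=[D,\omega].\tag{11}$$

Let $\mathcal E$ be the real Euler vector field. By (2), $\mathcal E\kappa=2(b-D)\kappa$. The operators $\partial_\xi,\omega,D_\xi$ are homogeneous of degrees $-1,-1,1$, and $[\omega,b]=[D_\xi,D]=0$. With $Q=2(b-D)-1$ we get
$$\begin{aligned}
\mathcal E\,\partial_\xi\kappa&=Q\,\partial_\xi\kappa-2D_\xi\kappa,\\
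\mathcal E\,\omega\kappa&=Q\,\omega\kappa+2[D,\omega]\kappa,\\
\mathcal E\,D_\xi\kappa&=Q\,D_\xi\kappa+2D_\xi\kappa+2[D_\xi,b]\kappa .
\end{aligned}$$
By (11), $\mathcal E\eta=Q\eta$. Thus $e^{r|x|^2}r^{-\gamma}w_k(x)^{-1}\sqrt r\,\eta(\sqrt r\,x)$ solves (6). By (8) this solution equals
$$\partial_\xi\big[\psi(r;\lambda(x))\big]-\sum_H\frac{\alpha_H(\xi)}{\alpha_H(x)}(b_H-k_H)\psi+r\,\big(D_\xi(x)-\langle\xi,x\rangle\big)\psi .$$
It is $O(r)$. Its coefficient of $1$ tends to zero, for the following reasons:

* the first term tends to zero by Cauchy's estimates in $\lambda$;
* in the second term, $\psi\to1$ and the coefficient of $1$ in $b_H-k_H$ is zero;
* in the third term, the coefficient of $1$ vanishes identically.

Lemma 4 now gives $\eta=0$.

For the antiholomorphic part, replace $\partial_\xi$ by its conjugate $\bar\partial_\xi$. Replace $D_\xi$ by $g\mapsto\langle x,g\xi\rangle g$, and $\omega$ by right multiplication by $\sum_H\overline{\alpha_H(\xi)/\alpha_H(x)}\,b_H$. The commutators of $D_\xi$ and $D$ with right multiplication by $\sigma$ send $g$ to $\langle x,g(\sigma\xi-\xi)\rangle g\sigma$ and $\langle x,g(\sigma x-x)\rangle g\sigma$, respectively. Since $b$ is central, (11) holds again. The rest of the argument is the same. ∎

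**Proof of Theorem 1(a).** We join $x\in V_{\rm reg}$ to a point far from all the hyperplanes and integrate (10) along the path. Constants are independent of $x$ and locally uniform in $k$.

Let $\delta=\pi/(2\#\{H\})$ and $c_1=\sin(\delta/2)$. Fix $\xi_0\in V_{\rm reg}$ so large that $c_0c_1^2|\alpha_H(\xi_0)|^2\ge R$ for all $H$, with $R$ as in Lemma 4.

Choose $\xi=e^{i\vartheta}\xi_0$ so that every ratio $\alpha_H(\xi)/\alpha_H(x)$ has argument in $[-\pi+\delta,\pi-\delta]$. This is possible because the excluded values of $\vartheta$ have total length at most $\pi$. Projecting onto the angle bisector gives
$$|\alpha_H(x)+y\,\alpha_H(\xi)|\ge c_1\big(|\alpha_H(x)|+y|\alpha_H(\xi)|\big)\qquad(y\ge0).\tag{12}$$

For $0\le\theta\le1$ put $x_\theta=(1+\theta)x+\theta\xi$, and choose a continuous branch of
$$\ell_H(\theta)=\log\alpha_H(x_\theta)=\log(1+\theta)+\log\Big(\alpha_H(x)+\frac\theta{1+\theta}\alpha_H(\xi)\Big).$$
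The left side of (12) is convex in $y$ and never falls below $c_1$ times its initial value. The argument of a point moving on a line that misses $0$ is monotone and varies by at most $\pi$. Writing $(\cdot)_-$ for the negative part, we obtain
$$\int_0^1(\operatorname{Re}\ell_H')_-\,d\theta\le\log(1/c_1),\qquad\int_0^1|\operatorname{Im}\ell_H'|\,d\theta\le\pi.\tag{13}$$
Next, with $u=x-gx$ and $v=\xi-g\xi$,
$$\frac d{d\theta}\operatorname{Re}\lambda_g(x_\theta)=(1+\theta)|u|^2+(1+2\theta)\operatorname{Re}\langle u,v\rangle+\theta|v|^2\ge-\frac{|v|^2}{4(1+\theta)}\ge-|\xi_0|^2 .$$

Let $\varphi(\theta)=e^{|x_\theta|^2}\kappa(x_\theta)$. By (10),
$$\varphi'=\sum_H\big(\ell_H'\,b_H\varphi+\overline{\ell_H'}\,\varphi\, b_H\big)+\operatorname{diag}\Big(\frac d{d\theta}\lambda_g(x_\theta)\Big)\varphi .$$
Multiplication by $b_H$ on either side is normal, and its eigenvalues have real part at least $n_H$. Therefore
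$$\tfrac12(\|\varphi\|^2)'\ge\Big(\sum_H\big[2n_H\operatorname{Re}\ell_H'-C(\operatorname{Re}\ell_H')_--C|\operatorname{Im}\ell_H'|\big]-|\xi_0|^2\Big)\|\varphi\|^2 .$$
Integrating and using (13) gives
$$\|\varphi(0)\|\le C\,\|\varphi(1)\|\prod_H\Big|\frac{\alpha_H(x)}{\alpha_H(2x+\xi)}\Big|^{2n_H}.$$
By (12), $|\alpha_H(2x+\xi)|$ is at least $c_1|\alpha_H(\xi_0)|$ and is comparable to $1+|\alpha_H(x)|$. By (7) and Lemma 4, $\|\varphi(1)\|\le4|w_k(2x+\xi)|$. The bound follows. ∎

## 5. Proof of Theorem 1(c) and (d)

**Convergence.** For $k\in\Omega$, the function $\prod_H|\alpha_H|^{2n_H}$ is locally integrable. To see this, we show by induction on $\operatorname{codim}X$ that the product over $H\supset X$ is locally integrable. Use polar coordinates in $X^\perp$. The integral over the sphere is finite by the induction hypothesis. The radial exponent is $2\sum_{H\supset X}n_H+2\operatorname{codim}X-1$, which exceeds $-1$.

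The product is homogeneous, so it is also integrable against any Gaussian. All of this remains true if the $n_H$ are slightly decreased. By part (a), the left side $I(p,q)$ of (3) therefore converges absolutely and is holomorphic in $k\in\Omega$. Since $\Omega$ is connected, it suffices to prove (3) for $\operatorname{Re}k\ge0$.

**Integration by parts.** For such $k$, all $n_H$ vanish, so $\kappa$ is bounded by a polynomial times $e^{-|x|^2}$. By (10), its first derivatives obey such a bound with an extra factor $1+\sum_H|\alpha_H|^{-1}$, which is locally integrable on $V$.

There are no boundary terms at the hyperplanes. Indeed, cut off at distance $\epsilon$ from them. The gradient of the cutoff is $O(1/\epsilon)$, and it is supported on a set of Gaussian measure $O(\epsilon^2)$, because the hyperplanes have real codimension two. As $\overline{q(gx)}$ is antiholomorphic, we get
$$I(\partial_\xi p,q)=-\sum_g\int\partial_\xi\kappa_g(x)\,p(x)\overline{q(gx)}\,dx .$$

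For $\sigma\in W_H$, substitute $x\mapsto\sigma^{-1}x$ and $g\mapsto g\sigma$, and use (9). This gives
$$\sum_g\int\kappa_g(x)\frac{p(\sigma x)}{\alpha_H(x)}\overline{q(gx)}\,dx=\det(\sigma)\sum_g\int(\sigma^{-1}\kappa(x))_g\frac{p(x)}{\alpha_H(x)}\overline{q(gx)}\,dx .$$
Adding these identities with the coefficients that occur in $T_\xi$, we find
$$I(T_\xi p,q)=\sum_g\int(-\partial_\xi\kappa+\omega\kappa)_g\,p(x)\overline{q(gx)}\,dx .$$
By Lemma 5, $(-\partial_\xi\kappa+\omega\kappa)_g=\langle\xi,gx\rangle\kappa_g$. Hence
$$I(T_jp,q)=I(p,x_jq).\tag{14}$$
The circle invariance in (9) gives $I(p,1)=Z_k\,p(0)$. Thus $I(p,q)=I(\bar q(T)p,1)=Z_k(p,q)_k$. This proves (c), and with it (14) for all $k\in\Omega$.

**Part (d).** Averaging over $W$ and using (9) gives
$$I(p,q)=\frac1{|W|}\int\sum_{g,g'}\kappa_{g^{-1}g'}(x)\,p(gx)\overline{q(g'x)}\,dx .$$
For real $k$ this form is Hermitian and positive definite, by (b). So $Z_k=I(1,1)>0$, the pairing is positive definite, and (4) holds for polynomials.

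For entire $F$, the integrand in (4) is nonnegative. By Parseval's identity, its average over $x\mapsto e^{i\theta}x$ is the sum of the integrands for the $F_n$. Tonelli's theorem completes the proof. ∎

## 6. Proof of Theorem 2

Put $\phi(z)=\frac12\sum z_j^2$. We use three standard identities for real $W$:
$$[\Delta,x_j]=2T_j,\qquad T_j(\phi^np)=\phi^nT_jp+n\phi^{n-1}x_jp,\qquad \tfrac12\Delta\phi^n=n\big(n-1+\gamma+\tfrac N2\big)\phi^{n-1}.$$
The last one gives $(\phi^n,\phi^n)_k=n!\,(\gamma+N/2)_n$, where $(y)_n=y(y+1)\cdots(y+n-1)$.

**(a)** Let $J(p,q)=\int p(x)\overline{q(y)}\,d\mu_{s,t}$ and $\tilde p(z)=e^{\tau\phi(z)}p(\sqrt a\,z)$. Since $\phi$ is invariant,
$$J(p,q)=Z_k^{-1}(1-|\tau|^2)^{\gamma+N/2}I(\tilde p,\tilde q).$$
In particular $J$ is Hermitian.

The Taylor polynomials of $e^{\tau\phi}$ are bounded by $e^{|\tau||z|^2/2}$, and $|\tau|<1$. By Theorem 1(a) and dominated convergence, we may therefore pass to the limit in (3) and (14). From (3) we obtain
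$$J(1,1)=(1-|\tau|^2)^{\gamma+N/2}\sum_n\frac{(\gamma+N/2)_n}{n!}|\tau|^{2n}=1 .$$
From (14) and Hermitian symmetry we obtain
$$J((aT_j+\tau x_j)p,q)=J(p,x_jq),\qquad J(x_jp,q)=J(p,(aT_j+\tau x_j)q).$$
Eliminate $J(x_jp,q)$ and divide by $1-|\tau|^2$. Since $s\bar\tau=2t$, the result is
$$s\,J(T_jp,q)=J(p,(x_j-2tT_j)q).$$

Now $e^{-t\Delta}x_j=(x_j-2tT_j)e^{-t\Delta}$. Hence the Hermitian form $G(p,q)=J(e^{-t\Delta}p,e^{-t\Delta}q)$ satisfies
$$G(p,x_jq)=s\,G(T_jp,q),\qquad G(1,1)=1.$$
In particular $G(1,x_jq)=0$, so $G(p,1)=p(0)$ by symmetry. It follows that $G(p,q)=(\bar q(sT)p)(0)$, which is the first claim. Taking $p=m_\nu$ and $q=x^\rho$ gives (5).

**(b) and (c).** Let $k\ge0$ and $t>0$. As $s\downarrow2t$, we have $\tau\uparrow1$ and $a\downarrow0$. Substitute $z=a^{-1/2}u+iv$ with $u,v\in\mathbb R^N$, and put $x=\sqrt a\,z=u+i\sqrt a\,v$. Then
$$\int F\,d\mu_{s,t}=\frac{s^{-\gamma-N/2}}{Z_k}\sum_g\iint F(x,gx)\,\big[a^\gamma e^{|z|^2}\kappa_g(z)\big]\exp\Big(-\frac{|u|^2}{s(1+\tau)}-(1+\tau)|v|^2\Big)du\,dv .$$
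By (8), the bracket equals $w_k(x)\,\psi(1/a;\lambda(x))_g$. For regular $u$ it tends to $\delta_{g,1}w_k(u)$, by Lemma 4. For $a\le1$ it is bounded by $C(1+|u|+|v|)^{2\gamma}$, by Theorem 1(a). By dominated convergence the limit is
$$\frac{(\pi/2)^{N/2}}{Z_k\,(2t)^{\gamma+N/2}}\int_{\mathbb R^N}F(u,u)\,w_k(u)e^{-|u|^2/4t}\,du .$$
For $F=1$ this must equal $1$, because $J(1,1)=1$. This proves (b), and it proves (c) for $k\ge0$.

The polar coordinate argument of Section 5, applied in $\mathbb R^N$, shows that the integral in (c) is also holomorphic on $\Omega$. So (c) holds throughout $\Omega$. ∎

## 7. Proof of Theorem 3

A positive semidefinite matrix measure clearly gives a positive semidefinite form. For the converse, let $L=\bigoplus_n L_n$ be the quotient of $M(Y)$ by the radical of the form. It is an inner product space with finite-dimensional, mutually orthogonal graded pieces. Let $E$ be the degree operator and put $A=\sum_jT_jx_j$.

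We use the following standard facts [ES; SA, §§2–3]:

* $W$ acts unitarily, the $x_j$ commute, and $T_j=x_j^*$;
* $[T_i,x_j]$ and $A-E$ act by elements of $\mathbb CW$.

Hence there is $c\ge1$ such that
$$0\le A\le E+c,\qquad\|[T_i,x_j]\|\le c,\qquad Af=f(A+d)\tag{15}$$
for every homogeneous $f\in\mathcal P^W$ of degree $d$. We shall move vectors isometrically into high degree, where the rescaled operators $x_j$ almost commute with their adjoints.

**Step 1: an isometry.** For $t>0$ let
$$\Xi_{t,m}=\{1,\dots,N\}^m\times\{0<t_1<\dots<t_m<t\},$$
with counting measure times Lebesgue measure. The space $\Xi_{t,0}$ is a point of mass one. Define an $L$-valued function $U_tp$ on $\bigsqcup_m\Xi_{t,m}$ by
$$U_tp=e^{-(t-t_m)A/2}\,x_{j_m}\,e^{-(t_m-t_{m-1})A/2}\cdots x_{j_1}\,e^{-t_1A/2}\,p,$$
with value $e^{-tA/2}p$ for $m=0$. Norms and inner products of such functions are taken in $L^2$.

For $p\in L_n$ put
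$$\pi_m(t)=\int_{\Xi_{t,m}}\|U_tp\|_L^2,\qquad\beta_m(t)=\int_{\Xi_{t,m}}(AU_tp,U_tp)_L,\qquad\beta_{-1}=0 .$$
Differentiation gives $\pi_m'=\beta_{m-1}-\beta_m$, where the first term comes from the boundary $t_m=t$. Moreover $\pi_m(0)=\delta_{m0}\|p\|^2$, and $0\le\beta_m\le(n+c+m)\pi_m$ by (15).

Fix an integer $r\ge0$ and put $h_m=(n+c+m)_r$. Then $(n+c+m)(h_{m+1}-h_m)=rh_m$, so
$$\Big(\sum_{m\le M}h_m\pi_m\Big)'=\sum_{m<M}(h_{m+1}-h_m)\beta_m-h_M\beta_M\le r\sum_{m\le M}h_m\pi_m .$$
Therefore
$$\sum_m(n+c+m)_r\,\pi_m(t)\le e^{rt}(n+c)_r\|p\|^2.\tag{16}$$
The case $r=2$ shows that $\beta_M\to0$ uniformly on bounded time intervals. Since $\sum_{m\le M}\pi_m(t)=\|p\|^2-\int_0^t\beta_M$, we conclude that $\|U_tp\|=\|p\|$. Vectors of different degrees have pointwise orthogonal images, so $U_t$ is an isometry on $L$.

Let $X_j=e^{-t/2}x_j$ and $X_j^*=e^{-t/2}T_j$ act pointwise. The last relation in (15) gives
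$$U_t(fp)=f(X)\,U_tp\qquad(f\in\mathcal P^W).\tag{17}$$

**Step 2: a limit functional.** On $L_d$, both $x_j$ and $T_j$ have norm at most $\sqrt{d+c}$. So, by (16), every word $\Theta$ of length $r$ in the $X_j$ and $X_j^*$ satisfies
$$\|\Theta U_tp\|^2\le(n+c)_r\|p\|^2\qquad(p\in L_n).\tag{18}$$
The commutator of two letters is either zero or a degree-preserving operator of norm at most $ce^{-t}$. By the same estimate, reordering the letters of $\Theta$ changes $\Theta U_tp$ by $O(e^{-t})$.

For $F\in\mathbb C[z,\bar z]$, let $F_t$ be obtained by substituting $X_j$ for $z_j$ and $X_j^*$ for $\bar z_j$, with the adjoints on the left. By (18) and a diagonal argument, the limits
$$\mathcal L_{p,q}(F)=\lim\,(F_tU_tp,U_tq)$$
exist along one sequence $t\to\infty$, for all $F,p,q$. Since reordering does not affect the limit,
$$\mathcal L_{p,p}(|F|^2)=\lim\|F_tU_tp\|^2\ge0.$$
By (17),
$$\mathcal L_{p,q}\big(f\,\overline{\tilde f}\,\big)=(fp,\tilde fq)\qquad(f,\tilde f\in\mathcal P^W).\tag{19}$$

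**Step 3: the measure.** We use Nussbaum's theorem [Sch, Chapter 14]. It states that a linear functional $\mathcal L$ on $\mathbb R[y_1,\dots,y_d]$ is integration against a positive measure, provided that $\mathcal L$ is nonnegative on squares and $\sum_{r\geq1}\mathcal L(y_i^{2r})^{-1/2r}=\infty$ for each $i$.

Let $p\in L$ have top degree $n$. For $y=\operatorname{Re}z_j$ or $y=\operatorname{Im}z_j$, estimate (18) gives $\mathcal L_{p,p}(y^{2r})\le C_p(n+c)_r$. So the theorem applies, and $\mathcal L_{p,p}$ is represented by a positive measure. The same moment bound shows that this measure integrates $e^{\epsilon|z|^2}$ for some $\epsilon>0$.

Polarisation gives complex measures $\Pi_{p,q}$ representing $\mathcal L_{p,q}$, with the same decay. Such measures have entire Fourier transforms, so they are determined by their moments. Hence $\Pi_{p,q}$ is sesquilinear in $(p,q)$, and $\Pi_{p,p}\geq0$. The matrix measure $\Pi_{ij}=\Pi_{u_i,u_j}$ is therefore positive semidefinite, and (19) is the required formula. ∎

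## 8. Complements

**Sharpness of the range.** Let $W$ be real and irreducible with Coxeter number $h$, and let $k$ be constant. An irreducible parabolic subgroup of rank $n'$ has $n'h'/2$ reflections, where its Coxeter number satisfies $h'\le h$. Hence $k\in\Omega$ exactly when $\operatorname{Re}k>-1/h$. On the other hand, $\sum_j(x_j,x_j)_k=N(1+kh)$. So Theorems 1 and 2 cover every constant $k$ for which the pairing is positive definite.

**A matrix weight is necessary in general.** Let $W$ be real, $k\ge0$ and $2\gamma>N$. Suppose that a scalar positive measure on $V$ represented the pairing. The identity $\|T_jp\|^2=(p,x_jT_jp)_k$ and the Cauchy–Schwarz inequality would then give $\|T_jp\|\le\|x_jp\|$. But $\sum_j[T_j,x_j]=N+2\sum_Hk_H\sigma_H$, where $\sigma_H$ is the reflection in $H$. For $p=\prod_H\alpha_H$ this yields the contradiction
$$\sum_j\big(\|x_jp\|^2-\|T_jp\|^2\big)=(N-2\gamma)\|p\|^2<0.$$

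**Rank one.** For $W=\{\pm1\}$ and $r=|x|^2$, equation (2) is solved by modified Bessel functions:
$$\kappa_1\pm\kappa_{-1}=2^k\sqrt{2/\pi}\;r^{k+1/2}K_{k\mp1/2}(r).$$
Up to normalisation, these are the known weights for even and odd functions.

**A density for general $\beta$.** For real $k\in\Omega$, Theorem 1 shows that $Z_k^{-1}\sum_g\kappa_g$ is a $W$-invariant probability density, strictly positive on $V_{\rm reg}$. It represents the pairing on $\mathcal P^W$. For $W=S_N$ acting on $\mathbb C^N$ and $\beta=2k>-2/N$, Theorem 2(c) and Mehta's integral give
$$Z_k=\pi^N\prod_{j=1}^N\frac{\Gamma(1+jk)}{\Gamma(1+k)}.$$
This is a positive, explicitly normalised ensemble of the kind suggested in [XCR]. Its identification with their matrix densities is neither used nor proved here.
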